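\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{M^{m\times n}}
\newcommand{\om}{\Omega}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title{Metastability induced by incompatibility:\\ sharp conditions on the wells and on the domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ball and James proved that a parent phase whose energy well is incompatible with a slightly lower product well is an $L^1$ local minimizer of the elastic energy, provided the body satisfies a cone condition and the energy has growth of order $p>1$. We prove this for every John domain and for linear growth, and we find how the admissible difference in depth of the wells depends on the shape of the body. It is at least a multiple of a weighted isoperimetric constant $h(\om)$, which equals $1$ for all $C^1$ domains and $\sin(\alpha/2)$ for a polygon with smallest angle $\alpha$. For domains with the separation property, such as finitely connected plane domains, it is also at most a multiple of $h(\om)$, and metastability holds if and only if the wells are incompatible and the domain is John. We also answer a question of Ball and James. For $m\ge4$, $n\ge2$ there are finite sets of $m\times n$ matrices that are homogeneously incompatible but not incompatible, and for these metastability fails in every domain.
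\end{abstract}

\section{Introduction}

When a crystal is cooled through a first order transformation temperature, the parent phase usually survives beyond the point at which the product phase becomes the one of lower energy. Ball \& James \cite{BJ} gave a purely elastic explanation of this for phases that do not fit together. A nucleus of product phase must then be surrounded by a stressed transition layer. If the difference $\delta$ in depth of the two energy wells is small, the layer costs more than the nucleus gains. The largest such $\delta$ is a measure of the hysteresis. Ball \& James showed that it depends on the shape of the body, and they expected outward pointing corners to affect it. In this paper we determine the dependence, up to constants, for a large class of bodies, and we find out which hypotheses of their theorem are necessary.

The simplest case is that of two $m\times n$ matrices with $\rank(A_1-A_2)>1$ and the energy
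\[
I(y)=\int_\om\min\{|Dy-A_1|,\ |Dy-A_2|-\delta\}\,dx
\]
of maps $y:\om\to\R^m$, with no boundary conditions. Let $\delta_c(\om)$ be the supremum of the $\delta\le|A_1-A_2|$ for which $y^*(x)=A_1x$ is a local minimizer in $L^1$. For bounded simply connected plane domains we prove that
\begin{equation}\label{law}
c\,h(\om)\le\delta_c(\om)\le C\,h(\om),
\end{equation}
where $c,C>0$ depend only on $A_1,A_2$. The number $h(\om)\in[0,1]$ is the best constant in the inequality $h\int|v|\le\int\dist(x,\partial\om)|\nabla v|$ for functions supported ever closer to $\partial\om$. It equals $1$ if $\partial\om$ is $C^1$, and $\sin(\alpha/2)$ for a polygon with smallest angle $\alpha$. It is positive for the von Koch snowflake, and zero if there is an outward cusp.

The general result (Theorem \ref{main}) concerns arbitrary incompatible compact wells $K_1,K_2$ in any dimension, and allows microstructures described by gradient Young measures. It contains the metastability theorem of \cite[Section 5]{BJ} and improves it in four ways. The cone condition is replaced by $h(\om)>0$, which holds for all John domains. The admissible depth is a multiple of $h(\om)$, so that one depth serves for all $C^1$ bodies, however thin. Linear growth of the energy suffices. Finally, competitors need only be close in measure, and their excess energy controls the distance of their gradients from $K_1$. Theorem \ref{converse} shows that incompatibility is necessary and that linear growth cannot be replaced by sublinear growth. It also gives the upper bound in \eqref{law} for domains with the separation property of Buckley \& Koskela \cite{BK}.

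The proof rests on a one-sided transition layer estimate. We average the volume fraction of product phase over balls of radius comparable to the distance from the boundary. Incompatibility implies that this average can vary only where there is a transition layer. Closeness to the parent state controls it in the interior, and the inequality defining $h(\om)$ carries this control to the boundary.

Incompatibility is a condition on all gradient Young measures. Ball \& James characterized the corresponding condition on homogeneous measures by quasiconvexity, and asked whether the two conditions are the same \cite[Section 3.1]{BJ}. For $2\times2$ matrices they are, by work of Kirchheim \& Sz\'ekelyhidi \cite{KS}. We show in Theorem \ref{counter} that they differ whenever $m\ge4$ and $n\ge2$. The example is a variant of a construction of Iwaniec, Verchota \& Vogel \cite{IVV}.

Local minimizers arising from incompatibility were first found by Kohn \& Sternberg \cite{KoS}. De Lellis \& Sz\'ekelyhidi \cite{DS} used the method of Ball \& James to reprove and generalize the two-well rigidity estimate of Chaudhuri \& M\"uller \cite{CM}. Corica \& Spadaro \cite{CS} have recently extended their estimate to fields with nonzero curl, and Borken \cite{Bo} has characterized the compact submanifolds of matrices that satisfy a rigidity estimate. The estimates of \cite{DS,CS} are for Lipschitz domains, with constants depending on the domain in an unspecified way. Forclaz \cite{Fo} studied the effect of corners on metastability in a model of variant rearrangement. Passing from balls to a domain through a weighted Poincar\'e inequality is the scheme of Friesecke, James \& M\"uller \cite{FJM}; see also \cite{Co}. That inequality holds on John domains \cite{BS,HS} and characterizes them among domains with the separation property \cite{JKK}. The same is true of Korn's inequality, by Jiang \& Kauranen \cite{JK}, whose test functions we adapt.

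In Section \ref{prelim} we recall facts about Young measures and study $h(\om)$. Section \ref{incomp} contains the example separating the two notions of incompatibility. We prove the transition layer estimate in Section \ref{layer}, and the metastability theorem and its converses in Section \ref{meta}. Section \ref{appl} treats particular shapes, and Section \ref{persp} describes what remains open.

\section{Technical preliminaries}\label{prelim}

Throughout, $m,n\ge2$ and $\om\subset\R^n$ is a bounded domain. We write $|E|$ for Lebesgue measure and $\omega_n=|B(0,1)|$. The symbols $c_n,C_n$ denote positive constants depending only on $n$. For a compact subset $K$ of the space $\M$ of real $m\times n$ matrices, put $\dist_K(A)=\dist(A,K)$ and $N_\ep(K)=\{\dist_K\le\ep\}$.

\subsection{Gradient Young measures}

By a \emph{gradient Young measure} on a bounded domain $U$ we mean the Young measure $\nu=(\nu_x)_{x\in U}$ generated by gradients $Dy^{(j)}$ of maps in $W^{1,1}_{\rm loc}(U;\R^m)$ that converge weakly in $L^1(U)$. This includes the $L^p$ gradient Young measures for all $p$. If $f$ is continuous with at most linear growth, then $f(Dy^{(j)})\rightharpoonup\langle\nu_x,f\rangle$ in $L^1(U)$. An \emph{underlying map} of $\nu$ is a map $y\in W^{1,1}_{\rm loc}$ whose gradient is the centre of mass $\bar\nu_x$. We identify a map having integrable gradient with the measure $\delta_{Dy(x)}$. Restrictions to subdomains and rescalings $x\mapsto\nu_{a+rx}$ are again gradient Young measures. We call $\nu$ \emph{homogeneous} if it does not depend on $x$, and \emph{supported in} $K$ if $\nu_x(K)=1$ for a.e.\ $x$.

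A gradient Young measure supported in a compact set is generated by uniformly bounded gradients \cite{Zh,Mu}. We use two standard properties of such measures; see \cite{KP,Mu2}.
\begin{itemize}
\item[(Y1)] If $\mu,\mu^*$ are two of them and $\bar\mu_x=\bar\mu^*_x$ a.e., then $\frac12(\mu+\mu^*)$ is another. This follows from the characterization by Jensen's inequality for quasiconvex functions.
\item[(Y2)] If $\nu$ is homogeneous and $q$ is a linear combination of minors, then $\langle\nu,q\rangle=q(\bar\nu)$.
\end{itemize}

\begin{lem}\label{compact}
Let $B$ be a ball, $E\subset B$ measurable, $K\subset\M$ compact, and $f$ bounded and continuous. Let $\nu^{(j)}$ be gradient Young measures on $B$, with underlying maps $y^{(j)}$ of mean zero, such that $\int_B\langle\nu^{(j)}_x,\dist_K\rangle\,dx\to0$. Then there is a gradient Young measure $\nu$ on $B$, supported in $K$ and with underlying map $y$, such that along a subsequence
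\[
y^{(j)}\to y\ \text{ in }L^1(B),\qquad \int_E\langle\nu^{(j)}_x,f\rangle\,dx\to\int_E\langle\nu_x,f\rangle\,dx.
\]
\end{lem}
\begin{proof}
From a generating sequence for $\nu^{(j)}$, normalized to have mean zero, choose $z^{(j)}$ with $\|z^{(j)}-y^{(j)}\|_1<1/j$, and such that $\int_B\dist_K(Dz^{(j)})$ and $\int_Ef(Dz^{(j)})$ are within $1/j$ of the corresponding integrals for $\nu^{(j)}$. Then $\dist_K(Dz^{(j)})\to0$ in $L^1(B)$, so $Dz^{(j)}$ is equi-integrable. A subsequence of $z^{(j)}$ converges in $L^1(B)$, and its gradients generate the required measure.
\end{proof}

\subsection{A weighted isoperimetric constant}

Let $d(x)=\dist(x,\partial\om)$.

\begin{defn}
For $r>0$ let $h_r(\om)$ be the infimum of $\int_\om d\,|\nabla v|\,dx\big/\int_\om|v|\,dx$ over bounded, locally Lipschitz $v:\om\to\R$ that vanish on $\{d\ge r\}$ but not identically. We set
\[
h(\om)=\lim_{r\to0}h_r(\om)=\sup_{r>0}h_r(\om).
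\]
\end{defn}

If $v$ approximates the characteristic function of a nucleus, the denominator is its volume. The numerator is roughly the volume of a layer of thickness $d$ along its interface with the rest of the body.

Recall that $\om$ is a \emph{John domain} with constant $J\ge1$ if there is $x_0\in\om$ such that each $x\in\om$ is joined to $x_0$ by a curve in $\om$ whose length from $x$ to any of its points $w$ is at most $Jd(w)$. The next lemma is the usual chaining argument for Poincar\'e inequalities, with the constant recorded.

\begin{lem}\label{shadow}
Let each $x\in\om$ be joined to $x_0$ by a curve $\xi_x$ in $\om$. Suppose that, whenever $d(z)$ is sufficiently small, the points $x$ for which $\xi_x$ meets $B(z,d(z)/8)$ lie in a measurable set $S(z)$ with $|S(z)|\le\Lambda d(z)^n$. Then $h(\om)\ge c_n/\Lambda$.
\end{lem}
\begin{proof}
Take a Whitney covering of $\om$ by balls $B_i=B(z_i,d_i/8)$, $d_i=d(z_i)$, such that the balls $4B_i=B(z_i,d_i/2)$ overlap at most $C_n$ times. Let $v_i$ be the mean of $v$ over $B_i$. If $B_i$ meets $B_j$, then $7/9\le d_j/d_i\le9/7$ and $B_j\subset4B_i$. The Poincar\'e inequality then gives $|v_i-v_j|\le C_nd_i^{1-n}\int_{4B_i}|\nabla v|$.

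Let $v=0$ on $\{d\ge r\}$, with $r$ small. Then $v$ vanishes on every $B_i$ containing $x_0$, and on $4B_i$ if $d_i\ge2r$. The balls meeting $\xi_x$ include a chain of distinct balls leading from $x$ to $x_0$. Hence
\[
|v(x)|\le\sum_i\mathbf 1_{B_i}(x)|v(x)-v_i|+C_n\sum_{d_i<2r}\mathbf 1_{S(z_i)}(x)\,d_i^{1-n}\int_{4B_i}|\nabla v|.
\]
Integration gives $\int_\om|v|\le C_n(1+\Lambda)\int_\om d|\nabla v|$. Since $B_i\subset S(z_i)$, we have $\Lambda\ge8^{-n}\omega_n$, and the result follows.
\end{proof}

\begin{prop}\label{values}
\begin{itemize}
\item[\rm(i)] $h(\om)\le1$.
\item[\rm(ii)] If $\om$ is John with constant $J$, then $h(\om)\ge c_nJ^{-n}$. If $\om$ is a union of congruent copies of an open convex set with inner radius $r_C$ and outer radius $R_C$, then $h(\om)\ge c_n(r_C/R_C)^n$.
\item[\rm(iii)] Suppose that near each boundary point, in suitable orthonormal coordinates, $\om$ is the region above the graph of an $L$-Lipschitz function. Then $h(\om)\ge(1+L^2)^{-1/2}$. In particular $h(\om)=1$ for $C^1$ domains.
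\item[\rm(iv)] If $\om\subset\R^2$ is a simple polygon with smallest interior angle $\alpha$, then $h(\om)=\sin(\alpha/2)$.
\end{itemize}
\end{prop}
\begin{proof}
(i) Let $V(t)=|\{d<t\}|$ and $\Phi(t)=\int_0^tV$. For $v=(t-d)_+$ we have $\int v=\Phi(t)$ and $\int d|\nabla v|=tV(t)-\Phi(t)$. If $h(\om)>h'>1$, then $t\Phi'\ge(1+h')\Phi$ for a.e.\ small $t$, so $\Phi(t)=O(t^{1+h'})$. On the other hand, for small $t$ every line parallel to $e_n$ through a fixed ball compactly contained in $\om$ contains a segment of length $t$ in $\{d<t\}$. Thus $\Phi(t)\ge ct^2$, a contradiction.

(ii) If a John curve from $x$ meets $B(z,d(z)/8)$, then $|x-z|\le2Jd(z)$. So Lemma \ref{shadow} applies with $S(z)=B(z,2Jd(z))$. In the second case, join $x$ by a segment to the centre of a largest ball in a copy of the convex set containing $x$. On this segment $|x-w|\le2(R_C/r_C)d(w)$. The centres lie in $\{d\ge r_C\}$, so the curves can be continued to $x_0$ inside a fixed compact subset of $\om$. This subset misses $B(z,d(z)/8)$ when $d(z)$ is small, and the same argument applies.

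(iii) Let $(\psi_i)$ be a finite smooth partition of unity near $\partial\om$. If $v=0$ on $\{d\ge r\}$ and $r$ is small, then
\[
\sum_i\int_\om d|\nabla(\psi_iv)|\le\int_\om d|\nabla v|+Cr\int_\om|v|.
\]
It is therefore enough to consider $v$ supported near one boundary point. There we may take $\om=\{x_n>f(x')\}$ with $f$ $L$-Lipschitz, so that $x_n-f(x')\le(1+L^2)^{1/2}d(x)$. Now apply on vertical lines the inequality $\int_0^\infty|w|\,dt\le\int_0^\infty t|w'|\,dt$, valid when $w$ vanishes for large $t$.

(iv) We localize in the same way. At a vertex with angle $\beta<\pi$ we have $L=\cot(\beta/2)$, which gives the constant $\sin(\beta/2)$. A sector with angle $\beta>\pi$ consists of two quadrants, in which $d$ is the distance to an edge, and a sector in which $d$ is the distance to the vertex. Use the preceding inequality in the quadrants, and $\int_0^\infty|w|\,t\,dt\le\frac12\int_0^\infty t^2|w'|\,dt$ in the remaining sector. This gives the constant $1$. Hence $h(\om)\ge\sin(\alpha/2)$.

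For the reverse inequality, put the vertex of angle $\alpha$ at the origin, with bisector $e_2$. Let $v=t-x_2$ on the triangle cut off by the line $x_2=t$, and $v=0$ elsewhere. For small $t$ we find $\int v=\frac13t^3\tan(\alpha/2)$ and $\int d|\nabla v|=\sin(\alpha/2)\int v$.
\end{proof}

\subsection{Domains with the separation property}

\begin{defn}[Buckley \& Koskela \cite{BK}]
The domain $\om$ has the \emph{separation property}, with constant $C_s\ge1$, if there is $x_0\in\om$ such that each $x\in\om$ is joined to $x_0$ by a curve $\xi_x$ in $\om$ with the following property. Whenever $w$ precedes $z$ on $\xi_x$, every curve in $\om$ from $w$ to $x_0$ meets $\overline B(z,C_sd(z))$.
\end{defn}

John domains and finitely connected plane domains have this property \cite{BK,JK}.

\begin{rem}\label{absolute}
For simply connected plane domains, $C_s$ can be taken to be an absolute constant. Let $\xi_x$ be the hyperbolic geodesic. Map the unit disc conformally onto $\om$ by $f$, with $f(0)=z$, $f(a)=w$, $f(b)=x_0$ and $a\le0\le b$. By Prawitz's theorem \cite[Chapter 2]{Du}, the $H^{1/4}$ norm of $(f-z)/f'(0)$ is bounded by an absolute constant. By the Hardy--Littlewood maximal theorem, there are then a radius in the upper half disc and a radius in the lower half disc on which $|f-z|\le C|f'(0)|\le4Cd(z)$, with $C$ absolute. Any curve in the disc from $a$ to $b$ meets one of these radii.
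\end{rem}

Suppose $\om$ has the separation property. For $z\in\om$ put $R=R(z)=2C_sd(z)$. Let $S(z)$ be the relatively closed set of $x\in\om$ that cannot be joined to $x_0$ in $\om\setminus\overline B(z,R)$. Define
\begin{equation}\label{psiz}
\Lambda=\limsup_{d(z)\to0}\frac{|S(z)|}{d(z)^n},\qquad
\psi_z(x)=\mathbf 1_{S(z)}(x)\min\Big\{1,\Big(\frac{|x-z|}{R}-1\Big)_+\Big\}.
\end{equation}
A segment in $\om$ from $S(z)$ to its complement meets $\overline B(z,R)$. Hence $\psi_z$ is locally Lipschitz, with $|\nabla\psi_z|\le1/R$ and $\nabla\psi_z=0$ a.e.\ outside $B(z,2R)$. Every compact subset of $\om$ lies in a compact path-connected subset containing $x_0$, and is therefore disjoint from $S(z)$ once $d(z)$ is small. In particular $|S(z)|\to0$ as $d(z)\to0$.

\begin{prop}\label{sep}
If $\om$ has the separation property, then $h(\om)\ge c_n/\Lambda$. Moreover $h(\om)>0$ if and only if $\om$ is John.
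\end{prop}
\begin{proof}
If $\xi_x$ meets $B(z,d(z)/8)$ at $w$, then $\overline B(w,C_sd(w))\subset\overline B(z,R)$, so $x\in S(z)$. Lemma \ref{shadow} gives the first assertion.

Since $d\le3R$ on $B(z,2R)\cap\om$, we have $\int d|\nabla\psi_z|\le3\omega_n(2R)^n$, while $\int\psi_z\ge|S(z)|-\omega_n(2R)^n$. Thus $h(\om)>0$ implies $\Lambda<\infty$, and so $|S(z)|\le Cd(z)^n$ for all $z$. Jiang \& Kauranen \cite[Section 3]{JK} prove that a domain with the separation property is John if the part of it cut off from $x_0$ by each separating ball $B$ has measure at most $C|B|$. Hence $\om$ is John. The converse is Proposition \ref{values}(ii).
\end{proof}

\section{Incompatible sets}\label{incomp}

From now on $K_1,K_2\subset\M$ are disjoint nonempty compact sets, and $K=K_1\cup K_2$.

\begin{defn}[Ball \& James \cite{BJ}]
The sets $K_1,K_2$ are \emph{incompatible} if every gradient Young measure on a ball that is supported in $K$ is supported in $K_1$ or in $K_2$. They are \emph{homogeneously incompatible} if this holds for homogeneous gradient Young measures.
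\end{defn}

Replacing the ball by any other bounded domain gives the same notions \cite[Section 3]{BJ}.

\begin{thm}\label{counter}
Let $m\ge4$ and $n\ge2$. There are a finite set $K_2\subset\M\setminus\{0\}$ and a Lipschitz map $Y:\R^n\to\R^m$ such that $K_1=\{0\}$ and $K_2$ are homogeneously incompatible, and
\[
Y=0\ \text{ on }\{x_2\le0\},\qquad DY\in K_2\ \text{ a.e.\ on }\{x_2>0\}.
\]
In particular $K_1,K_2$ are not incompatible.
\end{thm}

The proof uses the sum of minors
\[
q(A)=(A_{11}A_{22}-A_{12}A_{21})+(A_{31}A_{42}-A_{32}A_{41}).
\]
Iwaniec, Verchota \& Vogel \cite{IVV} constructed a Lipschitz map that vanishes on a half plane and satisfies $q(DY)=1$ on the other half. By (Y2) this excludes homogeneous measures with a small positive fraction of $K_2$. To exclude all fractions strictly between $0$ and $1$, we arrange in addition that $Y_4=(x_2)_+$.

\begin{lem}\label{algebra}
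Let $K_2$ be a compact subset of $\{A:A_{41}=0,\ A_{42}=1,\ q(A)>0\}$. Then $\{0\}$ and $K_2$ are homogeneously incompatible.
\end{lem}
\begin{proof}
Let $\nu$ be a homogeneous gradient Young measure supported in $\{0\}\cup K_2$, and suppose that $\theta=\nu(K_2)<1$. We have $\bar\nu_{41}=0$ and $\bar\nu_{42}=\theta$. For $i=1,2,3$, the minor $A_{i1}A_{42}-A_{i2}A_{41}$ equals $A_{i1}$ on $\{0\}\cup K_2$. So (Y2) gives $\bar\nu_{i1}=\theta\bar\nu_{i1}$, whence $\bar\nu_{i1}=0$. It follows that $q(\bar\nu)=0$. By (Y2) again, $\int_{K_2}q\,d\nu=0$, and therefore $\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
We may take $m=4$, $n=2$, since zero components and dummy variables can be added. Write $(s,t)=(x_1,x_2)$. Choose a real $\beta\in C_c^\infty(\frac12,2)$ with $\sum_{k\in\Z}\beta(2^kt)^2=1$ for $t>0$, and put
\[
a(t)=\sqrt{2t}\,\beta(t),\qquad b(t)=a(t)a'(2t)+a(2t)a'(t).
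\]
Then $b\in C_c^\infty(\frac12,1)$. For $t>0$ define $y=(y_1,y_2,y_3,y_4)$ by
\[
y_1+iy_2=\sum_{k\in\Z}2^{-k}a(2^kt)e^{-i2^ks},\qquad
y_3=-\sum_{k\in\Z}2^{-k}b(2^kt)\sin(2^ks),\qquad y_4=t.
\]
At each point at most two terms of each sum are nonzero. Hence $y$ is smooth, $|y|\le Ct$, and $Dy$ is bounded. With $z=y_1+iy_2$ we compute
\begin{align*}
\partial_sy_1\,\partial_ty_2-\partial_ty_1\,\partial_sy_2
&=\operatorname{Im}(\overline{\partial_sz}\,\partial_tz)
=\sum_{k,l}a(2^kt)a'(2^lt)\cos\big((2^k-2^l)s\big)\\
&=\frac12\frac{d}{dt}\sum_k2^{-k}a(2^kt)^2+\sum_kb(2^kt)\cos(2^ks)\\
&=1-\partial_sy_3.
\end{align*}
Here we used that only terms with $|k-l|\le1$ occur, and that $\sum_k2^{-k}a(2^kt)^2=2t$. Since $y_4=t$, this says that $q(Dy)=1$.

It remains to make the set of gradients finite. We have $y(2x)=2y(x)$, and on the strip $\Sigma=\{1\le t\le2\}$ the map $y$ is $4\pi$-periodic in $s$. For a large integer $N$, place vertices on the lines $t=1+j/N$, at the points $s\in(2\pi/N)\Z$ when $0\le j<N$ and at the points $s\in(4\pi/N)\Z$ when $j=N$. Triangulate $\Sigma$ periodically with these vertices, using triangles of diameter at most $C/N$ whose angles are bounded below independently of $N$. The dilates of this triangulation by the factors $2^k$ fit together to form a triangulation of $\{t>0\}$.

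Let $Y$ be the piecewise affine interpolant of $y$. By periodicity and scaling, $DY$ takes finitely many values on the triangles, and $|DY-Dy|\le C/N$. Also $Y_4=t$ and $|Y|\le Ct$, so the extension of $Y$ by zero is Lipschitz. For large $N$ we have $q(DY)\ge\frac12$ on every triangle. Let $K_2$ be the set of values of $DY$ on the triangles, and apply Lemma \ref{algebra}.
\end{proof}

\section{The transition layer estimate}\label{layer}

For two measurable maps on $\om$ write
\[
\Delta(y,y^*)=\int_\om\min\{1,|y-y^*|\}\,dx.
\]
This metrizes convergence in measure, and $\Delta(y,y^*)\le\|y-y^*\|_{L^1(\om)}$.

\begin{thm}\label{trans}
Let $K_1,K_2$ be incompatible. There is $\gamma=\gamma(K_1,K_2)>0$ such that the following hold for every bounded domain $\om$ with $h(\om)>0$.
\begin{itemize}
\item[\rm(i)] There is $\sigma=\sigma(\om,K_1,K_2)>0$ with the following property. If $\nu,\nu^*$ are gradient Young measures on $\om$ with underlying maps $y,y^*$, if $\nu^*$ is supported in $K_1$, and if $\Delta(y,y^*)<\sigma$, then
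\begin{equation}\label{onesided}
\int_\om\langle\nu_x,\dist_K\rangle\,dx\ge\gamma\,h(\om)\int_\om\langle\nu_x,\dist_{K_1}\rangle\,dx.
\end{equation}
\item[\rm(ii)] There is $\gamma'=\gamma'(\om,K_1,K_2)>0$ such that every gradient Young measure on $\om$ satisfies
\[
\int_\om\langle\nu_x,\dist_K\rangle\,dx\ge\gamma'\min_{i=1,2}\int_\om\langle\nu_x,\dist_{K_i}\rangle\,dx.
\]
\end{itemize}
\end{thm}

For Lipschitz domains, estimates of type (ii) are due to Ball \& James and to De Lellis \& Sz\'ekelyhidi \cite{DS}. Part (i), with its explicit dependence on $\om$, is what we need for metastability.

Put $\ell=\dist(K_1,K_2)$, $\rho=\ell/3$ and
\[
\chi(A)=\min\{1,(2-\dist_{K_2}(A)/\rho)_+\}.
\]
Thus $\chi=0$ on $N_\rho(K_1)$ and $\chi=1$ on $N_\rho(K_2)$. On $N_\rho(K_i)$ we have $\dist_K=\dist_{K_i}$, and outside these two sets $\dist_K\ge\rho$. Since also $\dist_{K_i}\le\dist_K+\diam K$, it follows that
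\begin{equation}\label{pointwise}
\dist_{K_1}\le C(\dist_K+\chi),\qquad \dist_{K_2}\le C(\dist_K+1-\chi),
\end{equation}
with $C=C(K_1,K_2)$. To a gradient Young measure $\nu$ we associate the functions
\[
\lambda(x)=\langle\nu_x,\chi\rangle\in[0,1],\qquad g(x)=\langle\nu_x,\dist_K\rangle .
\]

The first lemma is the covering argument of \cite[Section 4]{BJ}, where the idea of varying the volume fraction was introduced. We give it in a form that also serves for the converse theorem. Let $\Theta$ be the set of numbers $\fint_B\nu_x(K_2)\,dx$, where $\nu$ ranges over gradient Young measures on a ball $B$ that are supported in $K$. Incompatibility means that $\Theta=\{0,1\}$.

\begin{lem}\label{ball}
Suppose some $\theta\in(0,1)$ does not belong to $\Theta$. Then there is $\Gamma=\Gamma(K_1,K_2)$ such that, for every ball $B$ and every gradient Young measure on $B$,
\begin{equation}\label{local}
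\min\Big\{\int_B\lambda\,dx,\ \int_B(1-\lambda)\,dx\Big\}\le\Gamma\int_Bg\,dx.
\end{equation}
In particular, $K_1,K_2$ are incompatible.
\end{lem}
\begin{proof}
By Lemma \ref{compact} and scaling, there is $\eta>0$ such that on any ball $\fint\lambda=\theta$ implies $\fint g\ge\eta$.

First let $\nu_x=\delta_{Dy(x)}$. Suppose that $\fint_B\lambda\le\theta$, and let $E=\{x\in B:\lambda(x)=1\}$. If $x\in E$ is a Lebesgue point of $\lambda$, the balls $(1-t)x+tB$, $0<t\le1$, contain $x$ and lie in $B$. The mean of $\lambda$ over them is continuous in $t$ and tends to $1$ as $t\to0$, so it equals $\theta$ for some $t$. By the Vitali covering lemma \cite[Chapter I]{St}, the balls so obtained include a disjoint family of total measure at least $5^{-n}|E|$. Hence $\int_Bg\ge5^{-n}\eta|E|$. Since $g\ge\rho$ wherever $0<\lambda<1$, we obtain
\[
\int_B\lambda\le(5^n\eta^{-1}+\rho^{-1})\int_Bg.
\]
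If $\fint_B\lambda\ge\theta$, the same argument applies to $1-\lambda$ and $E=\{\lambda=0\}$.

For general $\nu$ we pass to the limit along a generating sequence. This is allowed because $\chi$ and $\dist_K$ are continuous with at most linear growth. The last assertion is the case $g=0$ of \eqref{local}.
\end{proof}

\begin{rem}\label{nbhd}
We recover the fact, proved in \cite{BJ}, that if $K_1,K_2$ are incompatible then so are $N_\ep(K_1),N_\ep(K_2)$ for small $\ep$. Indeed, if $\ep<\min\{\rho,1/(2\Gamma)\}$, then \eqref{local} excludes the volume fraction $\frac12$ for these sets, and the lemma applies to them.
\end{rem}

\begin{lem}\label{near}
Let $K_1,K_2$ be incompatible. There are $\eta,\Gamma'>0$, depending only on $K_1,K_2$, with the following property. Let $\nu,\nu^*$ be gradient Young measures on a ball $B$ of radius $r$, with underlying maps $y,y^*$, and let $\nu^*$ be supported in $K_1$. If $\fint_B\min\{1,|y-y^*|/r\}\,dx<\eta$, then $\int_B\lambda\le\Gamma'\int_Bg$.
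\end{lem}
\begin{proof}
By scaling we may take $B=B(0,1)$. If $\fint_B\lambda\le\frac12$ we use Lemma \ref{ball}. So it suffices to show that, for small enough $\eta$, the hypotheses and $\fint_B\lambda>\frac12$ imply $\fint_Bg\ge\eta$.

If not, there are sequences $\nu^{(j)},\nu^{*(j)}$ with $\fint_B\lambda^{(j)}>\frac12$, $\int_Bg^{(j)}\to0$, and $y^{(j)}-y^{*(j)}\to0$ in measure. Lemma \ref{compact} gives limits $\mu$, supported in $K$, and $\mu^*$, supported in $K_1$. Since $\fint_B\mu_x(K_2)\,dx\ge\frac12$, incompatibility forces $\mu$ to be supported in $K_2$. After subtraction of their means, $y^{(j)}$ and $y^{*(j)}$ converge in $L^1$ to underlying maps $v,v^*$ of $\mu,\mu^*$. So $v-v^*$ is a limit in measure of constants, and is constant. By (Y1), $\frac12(\mu+\mu^*)$ is a gradient Young measure. It gives mass $\frac12$ to each of $K_1,K_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trans}]
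Write $h=h(\om)$. Unless stated otherwise, constants $C$ depend only on $K_1,K_2$ and the dimensions.

\emph{Step 1: averaging.} Fix $\varphi\in C_c^\infty(B(0,\frac12))$ with $\varphi\ge0$, $\int\varphi=1$, and $\varphi>0$ on $\overline B(0,\frac14)$. For $x\in\om$ put $B_x=B(x,d(x)/2)$ and
\[
u(x)=d(x)^{-n}\int_\om\varphi\Big(\frac{z-x}{d(x)}\Big)\lambda(z)\,dz,\qquad G(x)=\fint_{B_x}g\,dz .
\]
Then $u$ is locally Lipschitz and $0\le u\le1$. For any constant $c$, replacing $\lambda$ by $\lambda-c$ replaces $u$ by $u-c$. Differentiating the kernel and using $|\nabla d|\le1$, we get
\begin{equation}\label{kernel}
|u(x)-c|+d(x)|\nabla u(x)|\le C_n\fint_{B_x}|\lambda-c|\,dz\quad\text{for a.e.\ }x.
\end{equation}
Taking $c=0$ and $c=1$ and applying Lemma \ref{ball} on $B_x$ gives
\begin{equation}\label{gradu}
\min\{u,1-u\}+d|\nabla u|\le CG\quad\text{a.e.\ in }\om.
\end{equation}
If $z\in B_x$, then $|x-z|<d(z)$ and $d(x)\ge\frac23d(z)$. If $|x-z|<d(z)/5$, then $|x-z|<d(x)/4$ and $d(x)\le\frac65d(z)$. Hence, by Fubini's theorem,
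\begin{equation}\label{fubini}
\int_\om G\le3^n\int_\om g,\qquad \int_\om\lambda\le C_n\int_\om u,\qquad \int_\om(1-\lambda)\le C_n\int_\om(1-u).
\end{equation}

\emph{Step 2: from the interior to the boundary.} Choose $r>0$ with $h_r(\om)\ge h/2$, so small that $F=\{d\ge r/2\}$ is nonempty. The function $\zeta=\min\{1,(2-2d/r)_+\}$ vanishes on $\{d\ge r\}$, equals $1$ off $F$, and satisfies $d|\nabla\zeta|\le2$. Let $v$ be bounded and locally Lipschitz. Applying the definition of $h_r$ to $\zeta v$, and using $h\le1$ for $(1-\zeta)v$, we obtain
\begin{equation}\label{hardy}
h\int_\om|v|\le2\int_\om d|\nabla v|+5\int_F|v|.
\end{equation}

\emph{Step 3: proof of} (i). Let $\sigma=\eta\,\omega_n(r/4)^n\min\{1,r/4\}$, with $\eta$ as in Lemma \ref{near}. For $x\in F$ the ball $B_x$ has radius at least $r/4$, so $\Delta(y,y^*)<\sigma$ implies the hypothesis of that lemma on $B_x$. Together with \eqref{kernel}, this gives $u\le CG$ on $F$. By \eqref{gradu}, \eqref{fubini} and \eqref{hardy},
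\[
h\int_\om\lambda\le C_nh\int_\om u\le C\int_\om G\le C\int_\om g.
\]
Now \eqref{onesided} follows from \eqref{pointwise} and $h\le1$.

\emph{Step 4: proof of} (ii). Here constants may depend on $\om$. Choose a smooth domain $U$ with $F\subset U$ and $\overline U\subset\om$, and let $c=\fint_Uu$. The Poincar\'e inequality on $U$, followed by \eqref{hardy} and \eqref{gradu}, gives $\int_\om|u-c|\le C\int_\om G$. If $c\le\frac12$, then $u\le3\min\{u,1-u\}+4|u-c|$. So $\int_\om\lambda\le C\int_\om g$ by \eqref{gradu} and \eqref{fubini}. If $c\ge\frac12$, the same holds for $1-\lambda$. We conclude by \eqref{pointwise}.
\end{proof}

\section{Local minimizers and metastability}\label{meta}

Let $W:\M\to\R\cup\{+\infty\}$ be Borel measurable and bounded below. For a gradient Young measure $\nu$ on $\om$ put
\[
I(\nu)=\int_\om\langle\nu_x,W\rangle\,dx.
\]
We call $\nu^*$, with underlying map $y^*$, an \emph{$L^1$ local minimizer} if $I(\nu)\ge I(\nu^*)$ whenever $\nu$ has an underlying map $y$ with $\|y-y^*\|_{L^1(\om)}$ sufficiently small. The only hypothesis on $W$ in the main theorem is that, for some $\kappa>0$ and $\delta\ge0$,
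\begin{equation}\tag{H}
W(A)\ge\min\{\kappa\dist_{K_1}(A),\ \kappa\dist_{K_2}(A)-\delta\}\quad\text{for all }A\in\M.
\end{equation}

\begin{thm}\label{main}
Let $K_1,K_2$ be incompatible. There is $c_*=c_*(K_1,K_2)>0$ with the following property. Let $\om$ be a bounded domain with $h(\om)>0$, for example a John domain, and let $W$ satisfy {\rm(H)} with
\[
\delta\le c_*\,\kappa\,h(\om).
\]
Let $\nu^*$ be a gradient Young measure supported in $\{A\in K_1:W(A)=0\}$, with underlying map $y^*$. Then, with $\gamma$ and $\sigma$ as in Theorem \ref{trans},
\begin{equation}\label{coercive}
I(\nu)\ge I(\nu^*)+\tfrac12\gamma\kappa\,h(\om)\int_\om\langle\nu_x,\dist_{K_1}\rangle\,dx
\end{equation}
for every gradient Young measure $\nu$ whose underlying map satisfies $\Delta(y,y^*)<\sigma$. For such $\nu$ we have $I(\nu)>I(\nu^*)$ unless $\nu$ too is supported in $\{A\in K_1:W(A)=0\}$.
\end{thm}
\begin{proof}
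Take $c_*=\rho\min\{1,\gamma/2\}$, so that $\delta\le\kappa\rho$. On $N_\rho(K_1)$ we have $\kappa\dist_{K_2}-\delta\ge\kappa\rho$, and hence $W\ge\kappa\dist_{K_1}$. Elsewhere $W\ge\kappa\dist_K-\delta$ and $\dist_{K_1}>\rho$. In both cases
\[
W\ge\kappa\dist_K-\frac{\delta}{\rho}\dist_{K_1}.
\]
Since $I(\nu^*)=0$ and $\delta/\rho\le\frac12\gamma\kappa h(\om)$, the estimate \eqref{onesided} yields \eqref{coercive}. If $I(\nu)=0$, then $\nu$ is supported in $K_1$. As $W\ge0$ there, the last assertion follows.
\end{proof}

\begin{rem}
Theorem \ref{main} contains the metastability theorem of \cite{BJ}. There it is assumed that $W\ge0$ on $N_\ep(K_1)$ and $W\ge-\delta$ on $N_\ep(K_2)$, that $W$ is bounded below by a positive constant elsewhere, and that $W(A)\ge c_0+c_1|A|^p$ with $c_1>0$, $p>1$. The number $\ep$ is small enough for $N_\ep(K_1),N_\ep(K_2)$ to be incompatible (compare Remark \ref{nbhd}). These assumptions give (H) for the pair $N_\ep(K_1),N_\ep(K_2)$, with $\kappa$ independent of $\delta$, and they still do when $p=1$. In particular, smooth wells are covered.

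The domains in \cite{BJ} are unions of congruent copies of a convex set $C$, so $h(\om)\ge c_n(r_C/R_C)^n$ by Proposition \ref{values}(ii). The dependence of the admissible depth on $|C|/|\om|$ in \cite{BJ} is thus unnecessary.
\end{rem}

We turn to the necessity of the three hypotheses, on the wells, on the domain and on the growth.

\begin{thm}\label{converse}
Let $\om$ be a bounded domain and $\delta>0$.
\begin{itemize}
\item[\rm(i)] Suppose that $K_1,K_2$ are not incompatible, that $W=0$ on $K_1$, and that $W=-\delta$ on $K_2$. Then some gradient Young measure supported in $K_1$ is not an $L^1$ local minimizer.
\item[\rm(ii)] Suppose that $\om$ has the separation property, that $W(A_1)=0$ and $W(A_2)=-\delta$, and that $|W(A)|\le M$ for $|A-A_1|\le3|A_2-A_1|$. If
\[
\delta>C_nC_s^nM\,h(\om),
\]
then $y^*(x)=A_1x$ is not an $L^1$ local minimizer.
\item[\rm(iii)] Suppose that $W(A_1)=0$ and $W(A_2)=-\delta$, and that $W$ is locally bounded with $W(A)=o(|A|)$ as $|A|\to\infty$. Then $y^*(x)=A_1x$ is not an $L^1$ local minimizer.
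\end{itemize}
\end{thm}
\begin{proof}
(i) By scaling we may suppose $\om\subset B=B(0,1)$. By Lemma \ref{ball}, $(0,1)\subset\Theta$. So for each $j\ge2$ there is a gradient Young measure $\mu$ on $B$, supported in $K$, with $\fint_B\mu_x(K_2)\,dx=1/j$. The function
\[
P(a,r)=\int_\om\mu_{a+rx}(K_2)\,dx
\]
is continuous on the convex set $\{(a,r):r>0,\ |a|+r\le1\}$, and $P(0,1)\le|B|/j$. It is positive when $a$ is a density point of $\{x:\mu_x(K_2)>0\}$ and $r$ is small. Hence $0<P(a,r)\le|B|/j$ for some $(a,r)$. For this choice put $\nu^{(j)}_x=\mu_{a+rx}$, $x\in B$.

Apply Lemma \ref{compact} with $E=\om$ and $f=\chi$. It gives a limit whose restriction $\nu^*$ to $\om$ is supported in $K_1$, and the underlying maps converge in $L^1$ along a subsequence. But
\[
I(\nu^{(j)})=-\delta\int_\om\nu^{(j)}_x(K_2)\,dx<0=I(\nu^*).
\]

(ii) With the notation of \eqref{psiz}, let
\begin{equation}\label{test}
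y_z(x)=A_1x+\psi_z(x)(A_2-A_1)(x-z).
\end{equation}
Almost everywhere, $Dy_z=A_1$ off $S(z)$, $Dy_z=A_2$ on $S(z)\setminus B(z,2R)$, and $|Dy_z-A_1|\le3|A_2-A_1|$. Since $\delta\le M$ and $2R=4C_sd(z)$, we obtain
\[
I(y_z)\le-\delta|S(z)|+2M\omega_n(4C_s)^nd(z)^n.
\]
By Proposition \ref{sep}, for a suitable $C_n$ the hypothesis on $\delta$ implies $\delta\Lambda>2M\omega_n(4C_s)^n$. This is also true when $\Lambda=\infty$. So $I(y_z)<0$ along a sequence with $d(z)\to0$. Along it,
\[
\|y_z-y^*\|_1\le|A_2-A_1|\,|S(z)|\diam\om\to0.
\]

(iii) Fix $z\in\om$. In \eqref{test} replace $\psi_z$ by the function that equals $1$ on $B(z,r)$, vanishes off $B(z,(1+s)r)$, and is affine in $|x-z|$ in between, where $0<s<1$. The intermediate shell has measure at most $Csr^n$, and the gradient there is at most $C/s$. The energy is therefore at most $r^n(-\delta\omega_n+o(1))$ as $s\to0$, uniformly in $r$. Fix $s$ so that this is negative, and let $r\to0$.
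\end{proof}

To combine the two theorems, consider the energy densities
\[
W_\delta=\min\{\dist_{K_1},\ \dist_{K_2}-\delta\},\qquad0\le\delta\le\ell=\dist(K_1,K_2).
\]
They vanish on $K_1$ and equal $-\delta$ on $K_2$. Define the \emph{critical depth} $\delta_c(\om)$ as the supremum of the $\delta\in[0,\ell]$ for which every gradient Young measure supported in $K_1$ is an $L^1$ local minimizer for $W_\delta$.

\begin{cor}\label{critical}
If $K_1,K_2$ are not incompatible, then $\delta_c(\om)=0$ for every $\om$. If they are incompatible, then $\delta_c(\om)\ge c_*h(\om)$ for every $\om$, and
\[
c_*\,h(\om)\le\delta_c(\om)\le C_nC_s^n\,\ell\,h(\om)
\]
for every $\om$ with the separation property. For a domain with this property, $\delta_c(\om)>0$ if and only if $K_1,K_2$ are incompatible and $\om$ is John.
\end{cor}
\begin{proof}
Use Theorem \ref{converse}(i), Theorem \ref{main} and Proposition \ref{sep}. For the upper bound apply Theorem \ref{converse}(ii), with $A_i\in K_i$, $|A_1-A_2|=\ell$ and $M=3\ell$.
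\end{proof}

By Remark \ref{absolute}, this proves \eqref{law} for all bounded simply connected plane domains and all incompatible wells.

\begin{example}
Homogeneous incompatibility cannot replace incompatibility in Theorem \ref{main}, even for an affine parent state. Take $K_1,K_2,Y$ as in Theorem \ref{counter}, any bounded domain $\om$, and any $W$ with $W(0)=0$ and $W<0$ on $K_2$. As $t$ increases to $\sup_\om x_2$, the maps $Y(x-te_2)$ converge uniformly on $\om$ to $y^*=0$. They have no transition layer, and their energy is negative.
\end{example}

\section{Applications}\label{appl}

In this section $K_1,K_2$ are incompatible. Examples are two matrices whose difference has rank greater than one, and the pairs of wells $SO(3)U_1$, $SO(3)U_2$ treated in \cite{DKMS}. The latter include the wells of terephthalic acid discussed in \cite[Section 6]{BJ}.

\subsection{Smooth bodies and corners}

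For every bounded $C^1$ domain in $\R^n$ we have $c_*\le\delta_c(\om)\le\ell$. So making a smooth specimen thinner, or giving it a narrow neck, does not send the critical depth to zero. The radius $\sigma$ of the neighbourhood in Theorem \ref{main} may shrink.

For a simple polygon with smallest angle $\alpha$, Proposition \ref{values}(iv) gives
\[
c_*\sin(\alpha/2)\le\delta_c(\om)\le C\ell\sin(\alpha/2),
\]
with $C$ an absolute constant. Up to constants depending only on the wells, the critical depth is proportional to the sharpest outward angle. Inward corners have no effect on these bounds.

A conical tip behaves in the same way in any dimension. Suppose $\partial\om$ is $C^1$ except at the origin, near which $\om=\{|x'|<\tau x_n\}$ with $0<\tau\le1$. Then
\[
c_*\tau/\sqrt2\le\delta_c(\om)\le n2^{n+1}\ell\,\tau.
\]
The lower bound follows from Proposition \ref{values}(iii). For the upper bound use \eqref{test}, with $|A_1-A_2|=\ell$ and $z=te_n$ for small $t$. Replace $\psi_z$ by the function that equals $1$ on the tip $\{x_n<t\}$, decreases affinely to $0$ across the layer $\{t<x_n<(1+\tau)t\}$, and vanishes on the rest of $\om$. In the layer $|x-z|\le3\tau t$, so $W_\delta\le4\ell$ there. The volume of the layer is at most $n2^{n-1}\tau$ times that of the tip. So the energy is negative if $\delta>n2^{n+1}\ell\tau$.

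\subsection{Cusps and rough boundaries}

Ball \& James showed that their transition layer estimate fails in a domain with infinitely many rooms and passages. A single cusp is enough to destroy metastability. For $s>0$ the plane domain $\{0<x_2<1,\ |x_1|<x_2^{1+s}\}$ is simply connected and not John, so its critical depth is zero.

Roughness alone does no harm. The von Koch snowflake is a John domain, so its critical depth is positive. It is not covered by \cite{BJ}. Indeed, a bounded plane domain with the cone condition is a finite union of Lipschitz domains \cite[Section 1.1]{Ma}, and so has a boundary of finite length.

\section{Perspective}\label{persp}

The upper bound in Corollary \ref{critical} needs some hypothesis such as the separation property. To see this, remove from the unit ball a finite $4^{-k}$-net of each sphere $|x|=1-2^{-k}$, $k\ge1$. Isolated points are removable for Sobolev maps, so $\delta_c$ is unchanged. But the functions $v_k=\min\{1,4^k(|x|-1+2^{-k})_+\}$ satisfy $\int d|\nabla v_k|\le C4^{-k}$ and $\int v_k\ge c2^{-k}$, so that $h=0$. We do not have a geometric description of the critical depth for all domains. Also, the constant $c_*$ comes from a compactness argument, as do the constants in \cite{BJ}, and we have no formula for it in terms of the wells.

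Homogeneous incompatibility and incompatibility agree when $m=n=2$ \cite{KS}, and differ when $m\ge4$ by Theorem \ref{counter}. We have not decided the remaining cases with $m=2$ or $m=3$, which include three-dimensional elasticity. In our example the two phases meet across a plane with no transition layer, by means of a structure that refines at all scales as it approaches the plane. It would be interesting to know whether frame-indifferent wells in $M^{3\times3}$ can behave in this way.

\end{document}
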